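# A short proof of Ferra's solvability criterion for $D_t+c(t,D_x)$ on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferra characterized the operators $D_t+c(t,D_x)$ that have closed range on $C^\infty(\mathbb T^{N+1})$ by a Diophantine condition and two oscillation conditions. We give a short, self-contained proof of the full theorem. Closed range is equivalent to one estimate for functions on the circle. Testing this estimate on an eigenfunction gives the Diophantine condition. Testing it on a null solution cut off along a level set gives both oscillation conditions at once. The converse takes one integration.

## 1. The theorem

Write $S^1=\mathbb R/2\pi\mathbb Z$, $\mathbb T^{N+1}=S^1_t\times\mathbb T^N_x$, $D_t=-i\partial_t$ and $\langle\xi\rangle=1+|\xi|$. We regard functions on $S^1$ as periodic functions on $\mathbb R$.

Let $m\in\mathbb R$. Let $c:S^1\times\mathbb Z^N\to\mathbb C$ be smooth in $t$, with
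$$
|\partial_t^jc(t,\xi)|\le C_j\langle\xi\rangle^m\qquad(j\ge0).\tag{1}
$$
Nothing else is assumed about $c$. The operator $P=D_t+c(t,D_x)$ acts by
$$
P\sum_\xi u_\xi(t)e^{ix\cdot\xi}=\sum_\xi (L_\xi u_\xi)(t)e^{ix\cdot\xi},
\qquad L_\xi=D_t+c(t,\xi).
$$
It is *globally solvable* if $P:C^\infty(\mathbb T^{N+1})\to C^\infty(\mathbb T^{N+1})$ has closed range.

Put $b=\operatorname{Im}c$, and let $B(\cdot,\xi)$ be a primitive of $b(\cdot,\xi)$ on $\mathbb R$. Let $c_0(\xi)$ and $b_0(\xi)$ be the averages of $c$ and $b$ over $S^1$, and let
$$
\mathcal Z=\{\xi\in\mathbb Z^N:c_0(\xi)\in\mathbb Z\}.
$$
For $\xi\in\mathcal Z$ the function $B(\cdot,\xi)$ is periodic, and we fix any point $t_\xi\in\mathbb R$ where it attains its maximum. We usually omit $\xi$ from the notation.

Define a set $T_\xi$, and two points $t^-<t<t^+$ for each $t\in T_\xi$, by
$$
\begin{array}{llll}
T_\xi=[0,2\pi], & t^-=t-2\pi, & t^+=t+2\pi & \text{if }\xi\notin\mathcal Z,\\[2pt]
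T_\xi=(t_\xi,t_\xi+2\pi), & t^-=t_\xi, & t^+=t_\xi+2\pi & \text{if }\xi\in\mathcal Z.
\end{array}
$$
The *sides* of $t$ are $J_t^-=[t^-,t]$ and $J_t^+=[t,t^+]$. For $\xi\in\mathcal Z$ they represent the two arcs of $S^1$ that join $t$ to $t_\xi$.

Let $D>0$ and $\xi\ne0$. Call a side of $t$ *$D$-good* if each of its open subintervals of length at least $|\xi|^{-m}$ contains a point $s$ with
$$
B(t)-B(s)\le D\log|\xi|.\tag{2}
$$
The conditions of [F, Definition 1.1] then read as follows.

- At $\xi\notin\mathcal Z$, condition $(\alpha)_D^+$ says that $J_t^+$ is $D$-good for every $t\in T_\xi$. Condition $(\alpha)_D^-$ says the same of $J_t^-$.
- At $\xi\in\mathcal Z$, condition $(\beta)_D$ says that every $t\in T_\xi$ has a $D$-good side.

**Theorem** (Ferra [F, Theorem 1.2]). *The operator $P$ is globally solvable if and only if both of the following hold.*

**(DC)** *There are $C>0$ and $M\in\mathbb Z_+$ such that $|\tau+c_0(\xi)|\ge C\langle\xi\rangle^{-M}$ for all $\tau\in\mathbb Z$ and $\xi\notin\mathcal Z$.*

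**(O)** *There is $D>0$ such that, whenever $|\xi|\ge D$, condition $(\alpha)_D^+$ or $(\alpha)_D^-$ holds at $\xi$ if $\xi\notin\mathcal Z$, and $(\beta)_D$ holds at $\xi$ if $\xi\in\mathcal Z$.*

## 2. Previous work and what is new

Hounie [Ho] treated vector fields of this form on $\mathbb T^2$. Classes of differential operators on higher-dimensional tori were characterized in [BDG, BCG], and on products of tori and spheres in [KKM]. Logarithmic growth conditions appear in the study of global hypoellipticity in [AGKM]. The theorem for arbitrary symbols (1) is Ferra's, and the proof in [F] is the only one I know in this generality.

What is new here is the proof. Write $X\lesssim Y$ if $X\le C\langle\xi\rangle^MY$ with constants $C,M$ independent of $\xi$ and of the points and test functions involved. The constants may depend on the number of derivatives taken. Put
$$
\|v\|_k=\max_{j\le k}\sup|v^{(j)}|,
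\qquad
V_\xi=\begin{cases}C^\infty(S^1),&\xi\notin\mathcal Z,\\ \{v\in C^\infty(S^1):v(t_\xi)=0\},&\xi\in\mathcal Z.\end{cases}
$$
Define the *height* $h(t)$ of a point $t\in T_\xi$ by
$$
h^\pm(t)=B(t)-\min_{J_t^\pm}B,\qquad h(t)=\min\{h^-(t),h^+(t)\}.
$$
We use two intermediate conditions.

**(E)** There is $k$ such that $\|v\|_0\lesssim\|L_\xi v\|_k$ for all $\xi\in\mathbb Z^N$ and $v\in V_\xi$.

**(H)** $e^{h(t)}\lesssim1$ for all $\xi\in\mathbb Z^N$ and $t\in T_\xi$.

We prove
$$
P\text{ is globally solvable}\iff\text{(E)}\iff\text{(DC) and (H)},
\qquad\qquad \text{(H)}\iff\text{(O)}.
$$
This simplifies the proof in [F] in four ways.

1. **No equation $Pu=f$ is solved.** We need no distributions, no transpose, and no description of the closure of the range [F, Proposition 2.2].
2. **The conditions $(\alpha)^\pm$ and $(\beta)$ become the single inequality (H).** Each implication is proved once for all frequencies, without partitioning any integral.
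3. **Necessity takes two substitutions into (E).** They replace the three constructions of Fourier series along exceptional sequences of frequencies [F, Propositions 3.1–3.3]. The only cutoff is a fixed function composed with $B$, so no shrinking bump functions are needed.
4. **Small denominators take one elementary inequality.** Since (DC) is read off from an eigenvalue, the sequential arguments of [F, Lemma 2.3 and Remark 2.4] are not needed.

Several ingredients have precedents. The integrating factor, the normalization at $t_\xi$, the recovery of derivatives from the equation, and the bounded oscillation of $B$ at scale $|\xi|^{-m}$ are all used in [F]. Testing an a priori inequality on approximate null solutions is Hörmander's classical method [Hö, Chapter VI]. Closed range is related to regularity modulo the kernel in [AFR]. The eigenfunction in Step 3 comes from Floquet theory. The test function in Step 4 is modelled on the quasimodes that detect barrier heights for Witten Laplacians [HKN].

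No result of these papers is used below. Besides calculus, we use only the open mapping theorem for Fréchet spaces and the standard Fourier description of $C^\infty(\mathbb T^{N+1})$. That space consists of the series $u=\sum u_\xi(t)e^{ix\cdot\xi}$, with $u_\xi\in C^\infty(S^1)$, for which all the norms
$$
p_k(u)=\sup_\xi\langle\xi\rangle^k\|u_\xi\|_k
$$
are finite, and these norms define its topology. In particular, $P$ is continuous by (1).

## 3. The proof

Set $t_\xi=0$ for $\xi\notin\mathcal Z$. Only differences of values of $B$ matter, so we may assume $B(t_\xi)=0$ for all $\xi$. Define on $\mathbb R$
$$
F(t)=F_\xi(t)=\exp\Big(-i\int_{t_\xi}^tc(s,\xi)\,ds\Big).
$$
Then, for every smooth $g$,
$$
|F|=e^B,\qquad F(t+2\pi)=e^{-2\pi ic_0}F(t),\qquad L(gF)=-ig'F.\tag{3}
$$
Differentiating $F'=-icF$ and $v'=iLv-icv$ repeatedly, and using (1), gives
$$
|F^{(j)}|\lesssim|F|,\qquad \|v\|_{j+1}\lesssim\|v\|_j+\|Lv\|_j\qquad(j\ge0,\ v\in C^\infty(S^1)).\tag{4}
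$$
Finally,
$$
\text{for }\xi\notin\mathcal Z:\qquad J_t^-=J_t^+-2\pi,\qquad B(s-2\pi)=B(s)-2\pi b_0.\tag{5}
$$
Put $d=\operatorname{dist}(c_0,\mathbb Z)$. Condition (DC) says that $1\lesssim d$ for $\xi\notin\mathcal Z$.

### Step 1. Global solvability is equivalent to (E)

Let $V$ be the closed subspace of those $u\in C^\infty(\mathbb T^{N+1})$ with $u_\xi\in V_\xi$ for all $\xi$. By (3), the periodic solutions of $Lv=0$ are the multiples of $F$ if $\xi\in\mathcal Z$, and only $0$ otherwise. Since $F(t_\xi)=1$, the operator $P$ is injective on $V$.

For $\xi\in\mathcal Z$ we have $|F|\le1$ by the choice of $t_\xi$, so $\|F\|_j\lesssim1$ by (4). Hence, for every smooth $u$, the function
$$
w=\sum_{\xi\in\mathcal Z}u_\xi(t_\xi)F_\xi(t)e^{ix\cdot\xi}
$$
is smooth. It satisfies $Pw=0$ and $u-w\in V$. Thus $P:V\to\operatorname{ran}P$ is a continuous bijection.

The range is closed if and only if this bijection has a continuous inverse. One direction is the open mapping theorem, and the other follows from the completeness of $V$.

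If the inverse is continuous, then $p_0(u)\le Cp_k(Pu)$ on $V$ for some $C$ and $k$. Taking $u=v(t)e^{ix\cdot\xi}$ gives (E). Conversely, (E) and (4) give $\|v\|_j\lesssim\|Lv\|_{j+k}$ on $V_\xi$ for every $j$. So for each $j$ there are $C$ and $n$ with $p_j(u)\le Cp_n(Pu)$ on $V$, and the inverse is continuous.

### Step 2. (DC) and (H) imply (E)

Let $v\in V_\xi$ and $t\in T_\xi$, and choose the sign for which $h^\pm(t)=h(t)$. By (3), $(v/F)'=iLv/F$. Integrating over $J_t^\pm$ and multiplying by $F(t)$, we get
$$
\Big|v(t)-\frac{F(t)}{F(t^\pm)}\,v(t^\pm)\Big|
\le\int_{J_t^\pm}e^{B(t)-B(s)}|Lv(s)|\,ds
\le2\pi e^{h(t)}\|Lv\|_0\lesssim\|Lv\|_0 .
$$
If $\xi\in\mathcal Z$, then $v(t^\pm)=0$ and the left side is $|v(t)|$.

If $\xi\notin\mathcal Z$, the left side is $|1-\mu|\,|v(t)|$ with $\mu=e^{\pm2\pi ic_0}$. When $|1-\mu|\le\frac12$, the power series of the principal logarithm gives $2\pi d\le|\operatorname{Log}\mu|\le2|1-\mu|$. Therefore $|1-\mu|\ge\min\{\frac12,\pi d\}$ always, and (DC) gives $1\lesssim|1-\mu|$.

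In both cases $\|v\|_0\lesssim\|Lv\|_0$, which is (E) with $k=0$.

### Step 3. (E) implies (DC)

Let $\xi\notin\mathcal Z$, choose $\lambda\in c_0+\mathbb Z$ with $|\lambda|=d$, and put
$$
v(t)=e^{i\lambda t}F(t).
$$
By (3), $v$ is periodic and $Lv=\lambda v$. Since $|\lambda|\le|c_0|\lesssim1$, iterating (4) gives $\|v\|_k\lesssim\|v\|_0$. Now (E) yields
$$
\|v\|_0\lesssim d\,\|v\|_k\lesssim d\,\|v\|_0 .
$$
Dividing by $\|v\|_0$ gives (DC).

### Step 4. (E) implies (H)

Fix, once and for all, a smooth function $\theta$ on $\mathbb R$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$.

Let $\xi\in\mathbb Z^N$ and $t\in T_\xi$. We may assume $h(t)\ge2$. Choose points $r$ and $s$ that minimize $B$ on $J_t^-$ and $J_t^+$ respectively, with $s-r\le2\pi$. The last requirement is automatic if $\xi\in\mathcal Z$. Otherwise (5) lets us take $r=s-2\pi$.

Put $\ell=\max\{B(r),B(s)\}$, so that $B(t)-\ell=h(t)$, and define
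$$
v=\theta(B-\ell)\,e^{-\ell}F\qquad\text{on }[r,s].
$$
This function vanishes near $r$ and $s$. Extend it by zero to $[r,r+2\pi]$ and then periodically. The extension is smooth. It lies in $V_\xi$, because for $\xi\in\mathcal Z$ the interval $(r,s)$ contains no point of $t_\xi+2\pi\mathbb Z$. By (3),
$$
|v(t)|=e^{h(t)},\qquad Lv=-i\,b\,\theta'(B-\ell)\,e^{-\ell}F\quad\text{on }[r,s].
$$

Since $\theta'$ is a fixed compactly supported function and $B'=b$, the chain rule and (1) show that each derivative of $b\,\theta'(B-\ell)$ has modulus $\lesssim1$. On the support of this factor we have $B-\ell\le2$, so there $e^{-\ell}|F^{(j)}|\lesssim e^{B-\ell}\le e^2$ by (4). Leibniz's rule gives $\|Lv\|_k\lesssim1$. Now (E) yields
$$
e^{h(t)}\le\|v\|_0\lesssim\|Lv\|_k\lesssim1,
$$
which is (H).

### Step 5. (H) is equivalent to (O)

Assume (H). For $D$ large enough, $h(t)\le D\log|\xi|$ whenever $|\xi|\ge D$ and $t\in T_\xi$. A side with $h^\pm(t)=h(t)$ is then $D$-good, since all its points satisfy (2). For $\xi\in\mathcal Z$ this is $(\beta)_D$. For $\xi\notin\mathcal Z$, (5) gives $h^-(t)-h^+(t)=2\pi b_0$, so the same sign works for every $t$. This is $(\alpha)_D^+$ or $(\alpha)_D^-$.

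Conversely, assume (O). By (1) there is a constant $A$ with $|b|\le A|\xi|^m$ for all $\xi\ne0$. Let $|\xi|\ge D$ and $t\in T_\xi$, let $J$ be a $D$-good side of $t$, and put $\delta=|\xi|^{-m}$.

Every $y\in J$ lies within distance $\delta$ of a point $s$ satisfying (2). Indeed, if $|y-t|\le\delta$, take $s=t$. Otherwise, apply goodness to the open interval of length $\delta$ that starts at $y$ and runs towards $t$. It follows that
$$
B(t)-B(y)\le D\log|\xi|+|B(s)-B(y)|\le D\log|\xi|+A\qquad(y\in J).
$$
Hence $e^{h(t)}\le e^A|\xi|^D$. For the finitely many $\xi$ with $|\xi|<D$, we have $h(t)\le2\pi\|b(\cdot,\xi)\|_0$. This proves (H).

Steps 1–5 together prove the theorem. $\blacksquare$

## References

[AFR] G. Araújo, I. A. Ferra and L. F. Ragognette, *Global solvability and propagation of regularity of sums of squares on compact manifolds*, arXiv:2010.05364.

[AGKM] F. de Ávila Silva, R. B. Gonzalez, A. Kirilov and C. de Medeira, *Global hypoellipticity for a class of pseudo-differential operators on the torus*, J. Fourier Anal. Appl. 25 (2019); arXiv:1612.02033.

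[BCG] A. P. Bergamasco, M. M. Cavalcanti and R. B. Gonzalez, *Existence and regularity of periodic solutions for a class of partial differential operators*, J. Fourier Anal. Appl. 27 (2021), no. 3.

[BDG] A. P. Bergamasco, P. L. Dattori da Silva and R. B. Gonzalez, *Existence and regularity of periodic solutions to certain first-order partial differential equations*, J. Fourier Anal. Appl. 23 (2017), 65–90.

[F] I. A. Ferra, *Global solvability for a class of pseudodifferential operators on the torus*, arXiv preprint, August 2024.

[HKN] B. Helffer, M. Klein and F. Nier, *Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach*, Mat. Contemp. 26 (2004), 41–85.

[Ho] J. Hounie, *Globally hypoelliptic and globally solvable first order evolution equations*, Trans. Amer. Math. Soc. 252 (1979), 233–248.

[Hö] L. Hörmander, *Linear Partial Differential Operators*, Springer, 1963.

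[KKM] A. Kirilov, A. P. Kowacs and W. A. A. de Moraes, *Global solvability and hypoellipticity for evolution operators on tori and spheres*, arXiv:2306.15583.
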